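\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{opm}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\Brace}{\mathsf{Brace}}
\newcommand{\hBrace}{\mathsf{hBrace}}
\newcommand{\Linf}{L_\infty}
\DeclareMathOperator{\Tot}{Tot}
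\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\HH}{HH}

\title{Box operads and the Deligne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh Van, Hermans and Lowen constructed an $\Linf$-structure on the totalisation of a box operad. We show that it comes from a homotopy operad, and we deduce the Deligne conjecture for box operads: over any commutative ring, an explicit $E_2$-operad acts on the totalisation of every box operad with multiplication, extending the twisted $\Linf$-structure. The action restricts to the Gerstenhaber-Schack complex of a lax prestack. We prove that the resulting $E_2$-algebra is quasi-isomorphic to the Hochschild complex of the Grothendieck construction. For prestacks, we further show that any structure of this kind which is compatible with base change is determined, up to quasi-isomorphism, by its values on single linear categories.
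\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gerstenhaber and Voronov \cite{GV} account for the higher structure on the Hochschild complex in two steps. The totalisation of a nonsymmetric operad is a brace algebra, and the choice of a multiplication turns it into a homotopy $G$-algebra. This leads to an action of an \emph{$E_2$-operad}, that is, of a dg operad quasi-isomorphic to the chains on the little discs, as conjectured by Deligne \cite{KS,MS}. The goal of this paper is to carry out both steps for box operads, and to identify the outcome for the Gerstenhaber-Schack complex of a lax prestack.

This complex goes back to the work of Gerstenhaber and Schack on presheaves of algebras \cite{GS}. Dinh Van and Lowen \cite{DVL} extended it to prestacks and showed it to be homotopy equivalent to the Hochschild complex of the Grothendieck construction, so that higher structure can be transferred to it. Explicit $\Linf$-structures were found by Hawkins for presheaves \cite{Haw} and by Dinh Van, Hermans and Lowen for prestacks \cite{DVHL1}, using the operad $\mathsf{Quilt}$. The strongest result in this direction that we know of is due to Campos and Hermans \cite{CH}. They prove that $\mathsf{Quilt}$ resolves the brace operad, and they obtain an action of the $E_2$-operad $\mathsf{TwQuilt}$ for prestacks over a field of characteristic zero. In that approach, the multiplications and restrictions of the prestack are built into the operations from the start.

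Box operads were brought into the subject in \cite{DVHL} in order to treat multiplications, restrictions and twists as one Maurer-Cartan element. The main theorem of that paper endows the totalisation of any box operad with an $\Linf$-structure. Its operations are anti-symmetrisations of sums $P_n$ of \emph{thin-quadratic stackings} of boxes. Hermans later based a Koszul duality theory on the same stackings \cite{Her}. Two further problems are announced in \cite{DVHL} as work in progress: to extend the brackets to a homotopy Gerstenhaber structure in the presence of a multiplication, and to compare them with the other known $\Linf$-structures. We are not aware of a written solution to either.

Let us describe our results. A stacking has an underlying planar tree, which is forgotten in the sum $P_n$. In \S\ref{parhomop} we sort the thin-quadratic stackings by their trees, and we show that they turn every box operad $\B$ into a \emph{homotopy operad} $\Oo_\B$ (Theorem \ref{thmhomop}). The pairing of terms in the proof is the one from \cite{DVHL}. What we add is that it preserves the tree, and that it requires one more stacking, with a single box, which acts as a differential (Remark \ref{remP1}).

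In \S\ref{pardeligne} we use nested trees to define dg operads with surjective quasi-isomorphisms
$$\hBrace\longrightarrow\Brace\qquad\text{and}\qquad\E\longrightarrow\M,$$
where $\M$ is the minimal operad of Kontsevich and Soibelman. In particular, $\E$ is an $E_2$-operad. Let $\CC(\B)$ denote the totalisation of $\B$, and $\CC(\B)_\alpha$ its twist by a Maurer-Cartan element $\alpha$. Our main result (Theorem \ref{thmmain}) is that, over any commutative ring and for every box operad, the $\Linf$-structure and its twist factor as
\begin{equation}\label{eqmain}
\Linf\longrightarrow\hBrace\longrightarrow\End(\CC(\B))\qquad\text{and}\qquad\Linf\longrightarrow\E\longrightarrow\End(\CC(\B)_\alpha).
\end{equation}
All operations are given by sums of stackings. The plan of resolving $\Brace$ and then twisting is that of \cite{CH}, which builds on \cite{DW}. The case of strict operads with a Maurer-Cartan element is treated in \cite{Ward}.

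In \S\ref{parGS} we turn to a lax prestack $\A$ on a small category $\U$. The action \eqref{eqmain} restricts to the Gerstenhaber-Schack complex $\CC_{GS}(\A)$. For normal $\A$ we construct quasi-isomorphisms of $\E$-algebras
\begin{equation}\label{eqzigzag}
\CC_{GS}(\A)\longleftarrow\CC^+\longrightarrow\CC_\U(\G),
\end{equation}
where $\CC_\U(\G)$ is the Hochschild complex of the Grothendieck construction with its classical structure (Theorem \ref{thmcompare}). The twists need not be invertible, and normality is removed in Proposition \ref{propnonnormal}. In particular, the brackets of \cite{DVHL} and the transferred brackets of \cite{DVL} define quasi-isomorphic $\Linf$-algebras. The idea of comparing two complexes through a third one which restricts to both is borrowed from Keller \cite{Kel}. Finally, we prove that on prestacks a structure compatible with base change is determined by its values over the one-point base (Theorem \ref{thmunique}). This reduces the comparison with the structures of \cite{DVHL1,CH} to the case of a single linear category. That last case is not carried out here.

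\medskip
\noindent\emph{Conventions.}
The ground ring $k$ is an arbitrary commutative ring. Gradings are cohomological, we use the Koszul sign rule, and products of graded modules are taken degreewise. Trees are planar and rooted, and have at least one vertex. A vertex $v$ has $q_v\geq0$ inputs, each of which is a leaf or the output of a child of $v$. We write $|T|$ for the number of vertices of $T$. A subtree $T'\subseteq T$ is a nonempty connected set of vertices together with their inputs, and $T/T'$ is obtained by contracting it to a vertex. References to \cite{DVHL} are to the arXiv version.

\section{Box operads}\label{parbox}

In this section we recall box operads, and we describe their stackings by means of a walk around a tree. The main point is Lemma \ref{lemlayer}, which splits off the lowest connected layer of a stacking. In \S\ref{subparsusp} we introduce a suspension which takes care of all signs.

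\subsection{Stackings of boxes}

\begin{mydef}[\cite{DVHL}]
A \emph{box operad} $\B$ consists of $k$-modules $\B(p,q,r)$ for $p,q,r\in\N$, a unit in $\B(0,1,0)$, and associative and unital compositions
\begin{equation}\label{eqmu}
\mu:\B(p,n,r)\otimes\bigotimes_{i=1}^n\B(p_{i-1},q_i,p_i)\longrightarrow\B\Big(p+p_0,\sum_{i=1}^nq_i,r+p_n\Big)
\end{equation}
for $n\geq0$ and $p_0,\dots,p_n\in\N$.
\end{mydef}

An element of $\B(p,q,r)$ is a \emph{box} of colour $(p,q,r)$. A colour is \emph{thin} if $p=r=0$, \emph{non-thin} if $p,r\geq1$, and \emph{semi-thin} otherwise. The \emph{GS colours} are the thin ones and the colours $(p,q,1)$ with $p\geq1$. Nonsymmetric operads are the box operads concentrated in thin colours.

Given a tree, walk around it from the left of the root edge to its right. The walk first meets a vertex on its left side and last meets it on its right side. The order of first visits is the \emph{standard order}.

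\begin{mydef}
A \emph{stacking} $S$ consists of a tree, a colour $(p_v,q_v,r_v)$ at each vertex $v$, and a number $p\in\N$, subject to the following condition. Let the \emph{depth} start at $p$, decrease by $p_v$ on the left side of $v$, and increase by $r_v$ on the right side of $v$. Then the depth is nonnegative throughout the walk and vanishes at every leaf. If $q$ is the number of leaves and $r$ is the final depth, then $(p,q,r)$ is the \emph{output colour} of $S$.
\end{mydef}

Each edge thus has a left and a right depth. These are the admissible stackings of \cite[\S2.4]{DVHL}, with units drawn as leaves. By iterating $\mu$, a stacking acts on every box operad. If the output colour of $S_2$ is the colour of a vertex $w$ of $S_1$, then substitution of trees gives a stacking $S_1\circ_wS_2$, which acts as the composite of the two operations.

Write down $p$ opening brackets. Then, along the walk, write $p_v$ closing brackets on the left side of $v$ and $r_v$ opening brackets on its right side. End with $r$ closing brackets. A matched pair of brackets is called a \emph{strand}. We draw the tree in a rectangle, with the root edge ending on the bottom and the leaves on the top. The initial brackets are placed on the left side from top to bottom, and the final ones on the right side from bottom to top. Since the depth vanishes at the leaves, the strands can be drawn as disjoint arcs which do not cross the tree.

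The vertices and strands form the \emph{horizontal graph} of $S$. It has no directed cycles, since strands follow the direction of the walk. The sides of the rectangle are not vertices, so a strand from side to side is a connected component by itself. Substitution of stackings induces substitution of horizontal graphs. Thin vertices are isolated, and we let $\Hh_S$ be the horizontal graph \emph{with the thin vertices removed}.

\subsection{Thin-quadratic stackings}

\begin{mydef}
A stacking $S$ is \emph{thin-quadratic} if it is of one of the following types.
\begin{enumerate}
\item[(I)] It has two vertices, both thin, and its output is thin.
\item[(II)] It has a non-thin root $u$ and one further vertex, which is thin, and its output has the form $(p_u,q,r_u)$.
\item[(III)] Its root is thin, all other vertices are non-thin, and $\Hh_S$ is nonempty and connected.
\end{enumerate}
\end{mydef}

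Those with at least two vertices are the thin-quadratic stackings of \cite[\S3.3]{DVHL}. There is exactly one more, of type III, which we denote by $S_0$. It has a single vertex, of colour $(0,0,0)$, and output $(1,0,1)$.

Call \emph{crossing} a directed path in $\Hh_S$ from the left side of the rectangle to the right side. If $S$ has no semi-thin vertex, then every vertex of $\Hh_S$ has an incoming and an outgoing strand, so every vertex and every strand of $\Hh_S$ lies on a crossing. In particular, the output of a stacking of type III is non-thin.

\begin{lemma}\label{lemlayer}
Let $S$ be a stacking with a thin root $v$, whose other vertices are non-thin and whose output is not thin. There is a unique decomposition $S=S_1\circ_wS_2$ in which $w$ is the root of $S_1$ and $S_2$ is of type III.
\end{lemma}

\begin{proof}
A crossing divides the rectangle into a lower and an upper part. Let $\Gamma$ be the component of $\Hh_S$ containing the lowest strand on the left side. It lies below every crossing in another component. Consequently, every other component lies above every crossing in $\Gamma$.

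The children of a vertex lie above any crossing through that vertex. Hence the parent of a vertex of $\Gamma$ is either $v$ or in $\Gamma$, so $v$ and the vertices of $\Gamma$ form a subtree $T_2$. Moreover, no strand of $\Gamma$ is open when the walk passes an input of $T_2$. Indeed, such an input could not be a leaf, and the vertex on top of it, which is not in $\Gamma$, would lie below a crossing through that strand.

It follows that the brackets of $\Gamma$ make $T_2$ into a stacking $S_2$ of type III. Contract $T_2$ to a vertex $w$ carrying the output colour of $S_2$. The depths of the remaining edges do not change, so we obtain a stacking $S_1$ with $S=S_1\circ_wS_2$.

Conversely, in any such decomposition the strands at the root $w$ are the lowest strands on the two sides of $S_1$. Hence $\Hh_{S_2}=\Gamma$, which determines $S_2$ and $S_1$.
\end{proof}

\subsection{The suspended box operad}\label{subparsusp}

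Let $\Lambda$ be $k$ placed in degree $-1$. The modules $\Hom(\Lambda^{\otimes(p+q)},\Lambda^{\otimes(1+r)})$ form a graded box operad. To compose as in \eqref{eqmu}, one applies the $i$-th upper box to the tensor factors starting at position $p+i$, for $i=1,\dots,n$ in turn, and then applies the bottom box to the first $p+n$ factors, with the Koszul sign for reversing the upper boxes.

Let $\B^s$ be the colourwise tensor product of $\B$ with this graded box operad. Explicitly, $\B^s(p,q,r)$ is $\B(p,q,r)$ placed in degree $d=p+q-r-1$, and \eqref{eqmu} is multiplied by $(-1)^N$ with
\begin{equation}\label{eqN}
N=\sum_{1\leq i<j\leq n}d_id_j+\sum_{i=1}^nd_i(p+i-1),
\end{equation}
where $d_i$ is the degree of the $i$-th upper box. Stackings act on $\B^s$ by maps of degree zero, and the only signs which occur when they are composed or permuted are Koszul signs.

\section{The homotopy operad of a box operad}\label{parhomop}

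The goal of this section is to refine the $\Linf$-structure of \cite{DVHL} to a homotopy operad. We recall this notion in \S\ref{subparhomop}, define the operations in \S\ref{subparops} and prove their relations in \S\ref{subparrel}. The comparison with the signs of \cite{DVHL} is left to Appendix \ref{appsign}.

\subsection{Homotopy operads}\label{subparhomop}

We use the nonsymmetric, nonunital and shifted form of a definition of van der Laan \cite{vdL}.

\begin{mydef}
A \emph{homotopy operad} consists of graded modules $\Oo(q)$, $q\in\N$, and a map $b_T:\bigotimes_{v\in T}\Oo(q_v)\to\Oo(q)$ of degree $1$ for every tree $T$ with $q$ leaves, such that for every $T$
\begin{equation}\label{eqhomop}
\sum_{T'\subseteq T}b_{T/T'}\circ b_{T'}=0.
\end{equation}
\end{mydef}

The trees with one vertex define a differential $b_1$. If $b_T=0$ for $|T|\geq3$, then $\Oo[-1]$ is a dg operad without unit. In general, summing $b_T$ over all trees with $n$ numbered vertices gives symmetric operations $\ell_n$ on $\Tot\Oo=\prod_q\Oo(q)$. By \eqref{eqhomop}, they form a shifted $\Linf$-structure.

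\subsection{The operations}\label{subparops}

For a box operad $\B$, put
$$\Oo_\B(q)=s\B^s(0,q,0)\oplus\prod_{(p,r)\neq(0,0)}\B^s(p,q,r),\qquad\CC(\B)=(\Tot\Oo_\B)[-2],$$
where $s$ lowers degrees by one. A thin colour has degree $q-2$ in $\Oo_\B$, and any other colour has degree $p+q-r-1$. Thus $\CC(\B)[1]$ is the totalisation $\Tot(s^{-1}_{\mathrm{thin}}\B)$ of \cite{DVHL}. We write $\CC_{GS}(\B)\subseteq\CC(\B)$ for the part in GS colours.

For a thin vertex $v$, let $\omega_v$ be the map of degree $1$ which removes $s$ from the tensor factor indexed by $v$. These maps anticommute. For a thin-quadratic stacking $S$ with root $u$, and with upper vertex $v$ in types I and II, define
\begin{equation}\label{eqbS}
b_S=\begin{cases}-s\,S\,\omega_u\omega_v&\text{in type I},\\-S\,\omega_v&\text{in type II},\\ S\,\omega_u&\text{in type III},\end{cases}
\end{equation}
where $S$ acts on $\B^s$. We let $b_S$ vanish on boxes of other colours, and we put
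$$b_T=\sum_Sb_S,$$
the sum running over the thin-quadratic stackings with underlying tree $T$. The next lemma shows that this sum, and all sums of stackings below, are finite in each output colour.

\begin{lemma}\label{lemfinite}
Fix $n,e\in\N$ and an output colour $(p,q,r)$. Consider the stackings without semi-thin vertices in which at most $n$ vertices have nonzero degree in $\Oo_\B$, all these degrees lying in $[-e,e]$. There are finitely many of them.
\end{lemma}

\begin{proof}
By induction on the tree, a stacking transforms the word $t^pa^q$ in two letters $a,t$ into $at^r$, through one step for each vertex $v$, which replaces a subword $t^{p_v}a^{q_v}$ by $at^{r_v}$. Order words by length, and then lexicographically with $a<t$. A thin vertex of degree zero replaces $aa$ by $a$. A non-thin vertex of degree zero preserves the length and changes the first letter of the subword from $t$ to $a$. Both kinds of steps strictly decrease the word. The other steps, of which there are at most $n$, increase the length by at most $e+1$ each. Hence all words have bounded length. This bounds both the number of vertices and their colours.
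\end{proof}

\subsection{The relations}\label{subparrel}

\begin{theorem}\label{thmhomop}
For every box operad $\B$, the maps $b_T$ make $\Oo_\B$ into a homotopy operad. They preserve the part in GS colours.
\end{theorem}

\begin{proof}
The left-hand side of \eqref{eqhomop} is a sum over triples $(S_1,w,S_2)$ with $S_1$ and $S_2$ thin-quadratic and such that $S=S_1\circ_wS_2$ has tree $T$. We fix $S$ and show that its contributions cancel.

Suppose first that the output of $S$ is thin or that its root $u$ is non-thin. Then $S_1$ and $S_2$ are of type I or II, and $S$ consists of $u$ and two thin vertices $v,v'$. It has exactly two decompositions, one for each inner edge. For $u$ non-thin they contribute $S\omega_v\omega_{v'}$ and $S\omega_{v'}\omega_v$. For $u$ thin they contribute $sS\omega_u\omega_v\omega_{v'}$ and $sS\omega_u\omega_{v'}\omega_v$. In both cases the sum is zero.

In the remaining case, $S$ has a thin root $u$, exactly one other thin vertex $v$, and non-thin output. There are three kinds of decompositions.
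\begin{enumerate}
\item[(a)] $S_1$ is of type II with upper vertex $v$, and $S_2$ is of type III with root $u$. The contribution is $-S\omega_v\omega_u=S\omega_u\omega_v$.
\item[(b)] $S_1$ is of type III, and $S_2$, of type I or II, consists of $v$ and its parent. The contribution is $-S\omega_u\omega_v$.
\item[(c)] $S_1$ is of type III, and $S_2$ is of type III with root $v$. The contribution is $S\omega_u\omega_v$.
\end{enumerate}
Contracting the edge below $v$ does not change the bracket word. So there is one decomposition of kind (b) if $\Hh_S$ is connected, and none otherwise. It remains to show the same for the kinds (a) and (c) taken together. Consider the stacking $S'$ formed by $v$ and everything above it. Kind (a) requires $S'$ to have thin output, and kind (c) requires the opposite.

If $S'$ has thin output, it has no crossing, so $v$ has no children. The only candidate for $S_2$ in (a) is obtained from $S$ by replacing $v$ by a leaf. It satisfies $\Hh_{S_2}=\Hh_S$, so it is of type III precisely when $\Hh_S$ is connected.

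Otherwise, Lemma \ref{lemlayer} applied to $S'$ gives a unique decomposition $S=S_1\circ_wS_2$ with $S_2$ of type III and with root $v$. The graph $\Hh_S$ arises from $\Hh_{S_1}$ by substituting the connected graph $\Hh_{S_2}$ for the vertex $w$. So $S_1$ is of type III precisely when $\Hh_S$ is connected. This proves \eqref{eqhomop}.

Stackings of type I and II clearly preserve GS colours. In a stacking of type III made of GS colours, each vertex of $\Hh_S$ has a single outgoing strand. Following these, we reach a strand on the right side which depends only on the connected component. Hence $r=1$.
\end{proof}

\begin{prop}\label{propPn}
Let $\varsigma$ send a thin box $x$ to $(-1)^{q-1}sx\in\Oo_\B(q)$ and any other box $x$ to $(-1)^{pq}x$. For $n\geq2$, the higher Gerstenhaber brace $P_n$ of \cite{DVHL} satisfies
$$\sum_{|T|=n}b_T(\varsigma x_1,\dots,\varsigma x_n)=(-1)^{n+\sum_i(n-i)|x_i|}\,\varsigma P_n(x_1,\dots,x_n).$$
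Here the vertices are in standard order and $|x_i|$ is the degree in $\CC(\B)[1]$.
\end{prop}

The proof is given in Appendix \ref{appsign}. The sign is the usual one for shifting, so the $\ell_n$ are the shifted forms of the higher Gerstenhaber brackets $L_n$.

\begin{opm}\label{remP1}
The stacking $S_0$ gives a differential $b_1:\B(0,0,0)\to\B(1,0,1)$, whereas the differential in \cite{DVHL} is taken to be zero. It is needed in (c) when $v$ has no inputs, and it cannot be omitted in general. For instance, consider a quiver on the category $V\to U$ (see \S\ref{subparlax}). Let $\phi$ be the multiplication of an algebra $B$ placed at $V$, let $z\in B$, and let $\theta$ be a linear map into $B$ placed on the arrow. Then $L_2(\phi,\theta)=L_2(z,\theta)=0$, while $L_2(L_2(\phi,z),\theta)=\pm[z,\theta(-)]$. So $L_2$ satisfies the Jacobi identity only up to the homotopy $L_3(\phi,b_1z,\theta)$.
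\end{opm}

\section{The Deligne conjecture for box operads}\label{pardeligne}

In this section we prove our main result. In \S\ref{subparnest} we describe the operad $\Nn_\infty$ of all composites of the $b_T$ with a Maurer-Cartan element, and we compare it with its strict counterpart. In \S\ref{subparE} we obtain $\E$ as a preimage of the minimal operad.

\begin{mydef}
A \emph{multiplication} on a box operad $\B$ is an element $\alpha\in\CC^2(\B)=(\Tot\Oo_\B)^0$ such that
\begin{equation}\label{eqMC}
\sum_Tb_T(\alpha,\dots,\alpha)=0.
\end{equation}
We write $\CC(\B)_\alpha$ for $\CC(\B)$ with the operator $\delta(x)=\sum_T\sum_{v\in T}b_T(\alpha,\dots,x,\dots,\alpha)$, where $x$ is placed at $v$.
\end{mydef}

A planar tree with $n$ vertices has $n!$ distinct numberings. So if $k\supseteq\mathbb{Q}$, then \eqref{eqMC} is the Maurer-Cartan equation $\sum_n\frac1{n!}\ell_n(\alpha,\dots,\alpha)=0$.

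\subsection{Nested trees}\label{subparnest}

A \emph{nest} of a tree $T$ is a subtree with at least two vertices. A \emph{nesting} is a set of nests, any two of which are disjoint or contained in one another, and which contains $T$ if $|T|\geq2$. A nested tree prescribes a composite of operations $b$, one for each nest, up to the sign given by an ordering of the nests. In this way, nested trees with numbered vertices form a basis of the free $\N$-coloured operad on symbols $b_T$ of degree $1$, for $|T|\geq2$. Following \eqref{eqhomop}, define a derivation by
$$\partial_0b_T=-\sum_{T'\subsetneq T,\ |T'|\geq2}b_{T/T'}\circ b_{T'}.$$

Let $W(T)$ be the span of the nestings of $T$. Since the symbols are odd, a nesting can be regarded as a monomial in the exterior algebra on the nests. Then $\partial_0$ multiplies on the left by the sum of all nests and discards the monomials which are not nestings. In particular $\partial_0^2=0$. Let $I(T)\subseteq W(T)$ be spanned by the non-maximal nestings and their differentials. Together, the $I(T)$ form the dg ideal generated by the $b_T$ with $|T|\geq3$, and the quotient coloured operad describes strict operads. The following lemma is the well-known contractibility of operahedra, see for instance \cite{LA}.

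\begin{lemma}\label{lemacyclic}
The complex $I(T)$ is acyclic, and $W(T)/I(T)$ is free of rank one.
\end{lemma}

\begin{proof}
This is clear for $|T|\leq2$. Otherwise, identify a nest with its set of inner edges. The proper nests are then the tubes of the line graph of $T$, and the nestings are its tubings. By \cite{CD}, the tubings of a connected graph are the faces of a simple polytope, so they form a simplicial sphere. Up to a shift, $W(T)$ is the augmented cochain complex of this sphere. Its cohomology is therefore $k$, in top degree, and this top cohomology is $W(T)/I(T)$.
\end{proof}

For $n\geq1$, put
$$\Nn_\infty(n)=\prod_TW(T),\qquad\Nn(n)=\prod_TW(T)/I(T),$$
where $T$ runs over the trees with $n$ numbered \emph{white} vertices and any number of unnumbered \emph{black} vertices. Composition is substitution into a white vertex, and is zero if the arities do not match. It is well defined, since a nested tree is a composite in only finitely many ways. Black vertices stand for $\alpha$.

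Let $\partial_1$ be the derivation which replaces a black vertex by $-\sum b_T$, summed over the entirely black trees with $|T|\geq2$ and the right number of leaves. Let $D\in\Nn_\infty(1)$ be the sum of the $b_T$ over the trees with one white and at least one black vertex. Then
\begin{equation}\label{eqtwist}
(\partial_0+\partial_1)^2=0\qquad\text{and}\qquad(\partial_0+\partial_1)D+D\circ D=0.
\end{equation}
Indeed, applying $\partial_0$ to either of the two sums gives a sum over pairs $T'\subsetneq T$. The pairs in which $T'$ is entirely black cancel against $\partial_1$. For the first sum nothing is left, and for $D$ we are left with $-D\circ D$. Hence
$$\partial=\partial_0+\partial_1+[D,-]$$
makes $\Nn_\infty$ into a dg operad. This is an instance of operadic twisting \cite{DW}. The ideal $\prod_TI(T)$ is stable under $\partial$, so $\Nn$ is a quotient dg operad.

\begin{prop}\label{proprho}
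The projection $\rho:\Nn_\infty\to\Nn$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lemacyclic}, the kernel is acyclic for $\partial_0$. The operator $\partial-\partial_0$ strictly increases the number of black vertices, and the kernel is complete for the filtration by this number. Hence a $\partial$-primitive of a cycle can be constructed order by order.
\end{proof}

From now on we add $2-2n$ to the degrees in arity $n$, so that our operads act on $\CC(\B)$ rather than on $\Tot\Oo_\B$. This introduces no signs. We regrade $\Linf$ accordingly, so that $\ell_n$ has degree $3-2n$.

\subsection{The operad $\E$}\label{subparE}

Consider a tree without leaves, with $n$ numbered white vertices, in which every black vertex has at least two children. It defines an iterated brace operation, that is, an element of $\Nn(n)$ which is a signed sum over all ways of adding leaves. We use the following two known facts.
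\begin{itemize}
\item These elements form a basis of a dg suboperad $\M\subseteq\Nn$, the \emph{minimal operad} \cite[\S5]{KS}. See \cite[\S9]{DW} for the formulation in terms of twisting. Its structure constants are integers.
\item Over $\mathbb{Z}$, and hence over $k$, the operad $\M$ is quasi-isomorphic to the chains on the little discs operad \cite{KS,KSch}.
\end{itemize}
The trees without black vertices give the brace operad $\Brace$.

\begin{mydef}
Put $\E=\rho^{-1}(\M)\subseteq\Nn_\infty$. Let $\hBrace$ be the preimage of $\Brace$ in the operad of nested trees without black vertices, with differential $\partial_0$.
\end{mydef}

\begin{theorem}\label{thmmain}
Let $k$ be a commutative ring.
\begin{enumerate}
\item The morphisms $\hBrace\to\Brace$ and $\E\to\M$ are surjective quasi-isomorphisms. In particular, $\E$ is an $E_2$-operad.
\item For every box operad $\B$, the operad $\hBrace$ acts on $(\CC(\B),b_1)$. For every multiplication $\alpha$ on $\B$, we have $\delta^2=0$, and $\E$ acts on $\CC(\B)_\alpha$. These actions are natural in $\B$ and in $(\B,\alpha)$ respectively. They preserve $\CC_{GS}(\B)$, provided in the second case that it contains $\alpha$. If $\B$ is an ordinary operad, they are the classical actions of $\Brace$ and $\M$.
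\item There are morphisms $\Linf\to\hBrace$ and $\Linf\to\E$ lifting the Gerstenhaber bracket. They induce the operations $\ell_n$ and their twists by $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat $\E$. The proof for $\hBrace$ is the same, without black vertices.

(1) The kernel of $\E\to\M$ is the kernel of $\rho$, which is acyclic by Proposition \ref{proprho}.

(2) Evaluate a nested tree by placing $\alpha$ at the black vertices and homogeneous elements $x_1,\dots,x_n$ at the white ones. The result is a sum of stackings on the underlying tree, each occurring finitely often. Except for the identity operation, these stackings have no semi-thin vertices, so by Lemma \ref{lemfinite} only finitely many of them have a given output colour. Hence every element of $\Nn_\infty$ acts, compatibly with composition.

By Theorem \ref{thmhomop} and \eqref{eqMC}, the action carries $\partial_0+\partial_1$ to $[b_1,-]$. Since $\delta=b_1+D$, equation \eqref{eqtwist} gives $\delta^2=0$, and $\partial$ is carried to $[\delta,-]$. Morphisms of box operads commute with stackings, which gives naturality. GS colours are preserved by Theorem \ref{thmhomop}. For an ordinary operad only type I contributes, so the action factors through $\rho$.

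(3) For $n\geq2$, let $\ell_n^\alpha\in\Nn_\infty(n)$ be the sum of the $b_T$ over all trees with $n$ white vertices. Sort the terms $T'\subsetneq T$ of $\partial_0\ell_n^\alpha$ by the number of white vertices in $T'$. Those with none cancel against $\partial_1\ell_n^\alpha$. Those with one or with $n$ cancel against $[D,\ell_n^\alpha]$. The remaining terms form the $\Linf$-relation.

We have $\rho(\ell_n^\alpha)=0$ for $n\geq3$, and $\rho(\ell_2^\alpha)$ is the Gerstenhaber bracket, which lies in $\M$. So $\ell_n^\alpha\in\E(n)$. Finally, if $k\supseteq\mathbb{Q}$, counting numberings of the black vertices shows that $\ell_n^\alpha$ acts as $\sum_{i\geq0}\frac1{i!}\ell_{n+i}(\alpha,\dots,\alpha,-)$. Over a general ring, $\ell_n^\alpha$ is this twisted operation written without denominators.
\end{proof}

\begin{cor}
Let $k$ be a field of characteristic zero, and let $\mathsf{Ger}_\infty$ be the minimal model of the Gerstenhaber operad. The morphism $\Linf\to\E$ extends to a quasi-isomorphism $\mathsf{Ger}_\infty\to\E$. Thus the twisted higher Gerstenhaber brackets are part of a natural $\mathsf{Ger}_\infty$-structure.
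\end{cor}

\begin{proof}
By formality of the little discs \cite{Tam}, there is a quasi-isomorphism $\mathsf{Ger}_\infty\to\M$ inducing the standard identification in cohomology. Since $\M(n)$ lies in degrees $\geq1-n$, it kills $\ell_n$ for $n\geq3$ and sends $\ell_2$ to the Gerstenhaber bracket. Now lift it along the acyclic fibration $\E\to\M$, relative to the cofibration $\Linf\to\mathsf{Ger}_\infty$.
\end{proof}

\section{The Gerstenhaber-Schack complex of a lax prestack}\label{parGS}

We now apply Theorem \ref{thmmain} to lax prestacks. After recalling the setting in \S\ref{subparlax}, we construct the zigzag \eqref{eqzigzag} in \S\ref{subparcone}. In \S\ref{subparunique} we prove the uniqueness theorem for prestacks.

\subsection{Lax prestacks}\label{subparlax}

A \emph{lax prestack} $\A$ on a small category $\U$ consists of small $k$-linear categories $\A(U)$, linear functors $u^*:\A(U)\to\A(V)$ for $u:V\to U$, and natural transformations $c^{u,v}:v^*u^*\to(uv)^*$ such that
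$$c^{u,vw}\circ c^{v,w}u^*=c^{uv,w}\circ w^*c^{u,v}.$$
It is \emph{normal} if $1^*$, $c^{u,1}$ and $c^{1,u}$ are identities. It is a \emph{prestack} if moreover the twists $c^{u,v}$ are invertible. For a simplex $\sigma=(U_0\xrightarrow{u_1}\cdots\xrightarrow{u_p}U_p)$, we write $\sigma^*=u_1^*\cdots u_p^*$, we write $|\sigma|$ for the composite arrow, and $\sigma_i$ for the $i$-th face.

The underlying quiver of $\A$ has a box operad $\CC_\square(\A)$ \cite[\S4.2]{DVHL}. A box of colour $(p,q,r)$ assigns a linear map
$$\A(U_p)(A_0,A_1)\otimes\cdots\otimes\A(U_p)(A_{q-1},A_q)\longrightarrow\A(U_0)(\sigma^*A_0,\tau^*A_q)$$
to every $p$-simplex $\sigma$, every $r$-dimensional face $\tau$ containing its first and last vertex, and all objects $A_0,\dots,A_q$. We call $\sigma$ and $\tau$ the \emph{sides}. Boxes are composed by substituting linear maps and summing over the intermediate sides. The sides of a composite are concatenations, with the bottom box at the end $U_0$. The identities of $\U$ play no role in this definition.

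The compositions $m$, restrictions $f$ and twists $c$ of $\A$ are boxes of colours $(0,2,0)$, $(1,1,1)$ and $(2,0,1)$. Here $m(x,y)=y\circ x$. Put
$$\alpha=\varsigma(m,f,c)=(-sm,-f,c).$$
As in \cite[\S4.3]{DVHL}, the four components of \eqref{eqMC} express the associativity of $m$, the functoriality of $f$, and the naturality and coherence of $c$. So $\alpha$ is a multiplication. By Theorem \ref{thmmain}, the \emph{Gerstenhaber-Schack complex}
$$\CC_{GS}(\A)=\CC_{GS}(\CC_\square(\A))_\alpha$$
is an $\E$-algebra.

Let $\A$ be normal. Its \emph{Grothendieck construction} $\G$ is the linear category whose objects are those of all the $\A(U)$, and whose morphisms are graded by the arrows $u:V\to U$ of $\U$:
$$\G(B,A)=\bigoplus_u\G_u(B,A),\qquad\G_u(B,A)=\A(V)(B,u^*A).$$
The composite of $y\in\G_v$ and $x\in\G_u$ is $c^{u,v}\circ v^*(x)\circ y\in\G_{uv}$. For a $\U$-graded bimodule $M$, let $\CC_\U(\G,M)$ be the complex of \emph{homogeneous} Hochschild cochains, that is, those for which the degree of the value is the composite of the degrees of the arguments \cite{Low,DVL}. The complex $\CC_\U(\G)=\CC_\U(\G,\G)$ is the totalisation of an operad with multiplication, so $\E$ acts on it through $\M$. We denote its cohomology by $\HH_\U(\G)$.

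\begin{theorem}\label{thmcompare}
For every normal lax prestack $\A$, there is an $\E$-algebra $\CC^+$ with surjective quasi-isomorphisms of $\E$-algebras $\CC_{GS}(\A)\leftarrow\CC^+\to\CC_\U(\G)$.
\end{theorem}

\subsection{The cone on a lax prestack}\label{subparcone}

Add to $\U$ an object $\infty$ with one arrow $\infty\to U$ for each $U$, and with no arrow into $\infty$, not even an identity. Extend $\A$ by $\A(\infty)=\G$. The new restrictions are the inclusions $j:\A(U)\to\G$ in degree $1_U$, and the new twists are
$$\kappa_{u,A}=1_{u^*A}\in\G_u(u^*A,A).$$
The axioms follow from the identities
\begin{equation}\label{eqkappa}
j(a)\circ\kappa_u=\kappa_u\circ j(u^*a),\qquad\kappa_u\circ\kappa_v=\kappa_{uv}\circ j(c^{u,v}).
\end{equation}

Call a box of the extended quiver \emph{homogeneous} if its thin component at $\infty$ is a homogeneous cochain, and if its components with sides $(\infty,U_0,\dots)$ and $(\infty,U_i,\dots)$ take values in the degree $U_0\to U_i$ given by the left side. Homogeneous boxes are closed under composition. Indeed, over $\infty$, a non-thin bottom box already has the required degree, and for a thin bottom box the degrees in the row above it compose to the required one. They thus form a box operad $\B^+$, which contains the extended multiplication.

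Restriction to $\U$ and restriction to $\infty$ are morphisms of box operads with multiplication. Putting $\CC^+=\CC_{GS}(\B^+)_\alpha$, we obtain the two surjective morphisms of $\E$-algebras in Theorem \ref{thmcompare}. As a graded module,
$$\CC^+=\CC_{GS}(\A)\oplus\CC_\U(\G)\oplus K(\G)[-1].$$
Here $K(M)$ is the total module of
$$K^{p,q}(M)=\prod_{\sigma,A_0,\dots,A_q}\Hom\Big(\bigotimes_{i=1}^q\A(U_p)(A_{i-1},A_i),\,M_{|\sigma|}(\sigma^*A_0,A_q)\Big),$$
where $\sigma$ runs over the $p$-simplices of $\U$. This factor of $\CC^+$ lives on the simplex $(\infty,\sigma)$. The last summand of $\CC^+$ is a subcomplex, and $\delta$ has components
$$\lambda:\CC_{GS}(\A)\longrightarrow K(\G)\qquad\text{and}\qquad\varphi:\CC_\U(\G)\longrightarrow K(\G),$$
which are chain maps up to sign. The kernels of the two projections are their shifted cones. So it suffices to prove that $\lambda$ and $\varphi$ are quasi-isomorphisms.

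We will use two observations about stackings of type III in GS colours. If the root lies over $\infty$, then its children are precisely the boxes whose sides start at $\infty$. Further, a non-thin vertex whose output edge has right depth $1$ has no children. This applies in particular to the last child of the root.

\begin{lemma}\label{lemlambda}
The map $\lambda$ is bijective.
\end{lemma}

\begin{proof}
For $\theta$ thin, the only term of $\lambda(\theta)$ is $\pm j\theta$, of type II. For $\theta$ non-thin, a term of $\lambda(\theta)$ has root $m$, with two children taken from $j$ and $\kappa$, and $\theta$ lies above one of them. That child must be the first one, and it must be $j$, since $\kappa$ has no inputs. Its right depth is at least $2$, so the second child is $\kappa$. The stacking on top of $j$ then has right depth $1$, so it consists of $\theta$ alone. Hence $\lambda(\theta)=\pm m(j\theta,\kappa)$. In both cases, $\lambda$ is up to sign the identification $\A(U_0)(\sigma^*A_0,|\sigma|^*A_q)=\G_{|\sigma|}(\sigma^*A_0,A_q)$.
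\end{proof}

By the same observations, the differential of $\xi\in K^{p,q}$ consists of the terms
\begin{gather*}
\xi\circ_im,\qquad m(jf^p,\xi),\qquad m(\xi,j),\\
m(\kappa,\xi),\qquad m(jf^{i-1}c,\xi)\quad(1\leq i\leq p),\qquad m(\xi(X_1,\dots,X_q),\kappa),
\end{gather*}
where $X_1,\dots,X_q$ is a row of stackings of copies of $f$ and $c$, of right depth $1$. Write $\delta=\sum_{i\geq0}\delta_i$, where $\delta_i$ raises $p$ by $i$. The signs are read off from \eqref{eqN} and \eqref{eqbS}, since $f$, $c$, $j$ and $\kappa$ have degree zero in the suspended box operad. The first line gives $\delta_0$, which is $(-1)^{q+1}$ times the Hochschild differential. For $q=0$ and $\sigma=(u_1,\dots,u_{p+1})$, the second line gives
\begin{equation}\label{eqdelta1}
(-1)^p(\delta_1\xi)^\sigma_A=\xi^{\sigma_0}_A\circ\kappa_{u_1}+\sum_{i=1}^p(-1)^i\,\xi_A^{\sigma_i}\circ j(u_1^*\cdots u_{i-1}^*c^{u_{i+1},u_i})+(-1)^{p+1}\kappa_{u_{p+1}}\circ\xi^{\sigma_{p+1}}_{u_{p+1}^*A}.
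\end{equation}

Now let $M$ be any graded bimodule. Placing the square-zero extension $\G\oplus M$ at $\infty$, we see that the same formulas define a complex $K(M)$ and a map $\varphi:\CC_\U(\G,M)\to K(M)$, both natural in $M$. These functors of $M$ are representable. We have $\CC_\U(\G,M)=\Hom(\mathrm{Bar},M)$ for the graded bar resolution of $\G$, and $K(M)=\Hom(R,M)$ for a complex $R$ with
$$R_{p,q}(X,Y)=\bigoplus_{\sigma,A_0,\dots,A_q}\G(X,\sigma^*A_0)\otimes\bigotimes_{i=1}^q\A(U_p)(A_{i-1},A_i)\otimes\G(A_q,Y),$$
the middle factor having degree $|\sigma|$. By the Yoneda lemma, $\varphi$ comes from a map $R\to\mathrm{Bar}$. In degree zero only the stacking $S_0$ contributes, so there this map is the identity. In particular, $R$ is augmented to $\G$.

For later use, we allow a change of base $\pi:\V\to\U$. Let $R^\pi$ be defined like $R$, with $\sigma$ running over the simplices of $\V$ and acting through $\pi$. It represents the functor which sends $M$ to the complex $K(\pi^*M)$ of $\pi^*\A$.

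\begin{lemma}\label{lemH}
Let $X\in\A(V)$ and $Y\in\A(U)$. As an augmented complex of graded $k$-modules, $R^\pi(X,Y)$ is homotopy equivalent to the complex
$$H_p=\bigoplus_{u,\sigma,w}\A(V)(X,u^*\sigma^*w^*Y).$$
Here $\sigma=(x_0\to\dots\to x_p)$ is a simplex of $\V$, and $u:V\to\pi x_0$ and $w:\pi x_p\to U$ are arrows of $\U$. Up to sign, the differential is the alternating sum of the maps which compose two adjacent arrows of $(u,\sigma,w)$ and apply the corresponding twist.
\end{lemma}

\begin{proof}
For $\delta_0$, the complex $R^\pi_{p,\bullet}(X,Y)$ is a sum, over $\sigma$ and $w$, of two-sided bar complexes of $\A(\pi x_p)$. Their coefficients are $\G(X,\sigma^*-)$ and $\G_w(-,Y)=\A(\pi x_p)(-,w^*Y)$. The second module is representable. So the bar complex contracts onto $\G(X,\sigma^*w^*Y)$, embedded in degree $q=0$ by $g\mapsto g\otimes\kappa_{w,Y}$. These modules sum to $H_p$.

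The other components of the differential lower $p$, so the homological perturbation lemma applies. Since $H$ lies in $q=0$, the perturbed differential is the one induced by $\delta_1$. The terms of \eqref{eqdelta1} give the stated maps. For the last one, use \eqref{eqkappa} to write $\kappa_w\circ\kappa_{u_p}=\kappa_{wu_p}\circ j(c^{w,u_p})$, and move $j(c^{w,u_p})$ across the tensor product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcompare}]
Take $\pi$ to be the identity. By normality, inserting $1_V$ as a new first arrow is a contraction of the augmented complex $H\to\G(X,Y)$. Thus $R$, like $\mathrm{Bar}$, is a $k$-split resolution of $\G$ by bimodules which are free relative to $k$. By the comparison theorem of relative homological algebra, $R\to\mathrm{Bar}$ is a homotopy equivalence. Hence $\varphi$ is a quasi-isomorphism. Together with Lemma \ref{lemlambda}, this proves the theorem.
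\end{proof}

\begin{cor}
For a normal lax prestack, the cohomology of $\CC_{GS}(\A)$ is isomorphic to $\HH_\U(\G)$ as a Gerstenhaber algebra. The twisted $\Linf$-algebra $\CC_{GS}(\A)[1]$ is linked to the dg Lie algebra $\CC_\U(\G)[1]$ by two strict quasi-isomorphisms. In particular, for a prestack over a field of characteristic zero, it is $\Linf$-quasi-isomorphic to the transferred structure of \cite{DVL}.
\end{cor}

\begin{proof}
Pass to cohomology in Theorem \ref{thmcompare}, respectively restrict along $\Linf\to\E$. The structure of \cite{DVL} is transferred from $\CC_\U(\G)[1]$, hence quasi-isomorphic to it.
\end{proof}

An arbitrary lax prestack extends to a normal one on the category $\U_+$ obtained by adjoining a new identity at each object.

\begin{prop}\label{propnonnormal}
Let $\A$ be any lax prestack on $\U$, and let $\G$ be the Grothendieck construction of its extension to $\U_+$. Then Theorem \ref{thmcompare} holds with $\CC_{\U_+}(\G)$ in place of $\CC_\U(\G)$.
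\end{prop}

\begin{proof}
Repeat the proof with simplices in $\U$ and degrees in $\U_+$. In $H_p$, the arrows $u$ and $w$ now lie in $\U_+$. The contraction inserts a new identity as before, except that it vanishes on the summands of $H_p$, $p\geq0$, in which $u$ is already a new identity.
\end{proof}

\subsection{Uniqueness}\label{subparunique}

\begin{mydef}
Let $\mathsf{Q}$ be a dg operad. A \emph{$\mathsf{Q}$-model} $\mathbf{F}$ assigns a $\mathsf{Q}$-algebra $\mathbf{F}(\U,\A)$ to every prestack $\A$ on a small category $\U$, and a morphism $\mathbf{F}(\U,\A)\to\mathbf{F}(\V,\pi^*\A)$ to every functor $\pi:\V\to\U$. It comes with isomorphisms of graded modules $H^*\mathbf{F}(\U,\A)\cong\HH_\U(\G)$ which are compatible with these morphisms.
\end{mydef}

Both $\CC_\U(\G)$ and $\CC_{GS}(\A)$ are $\E$-models. For the latter, note that restriction along $\pi$ is a morphism of box operads and commutes with $\lambda^{-1}\varphi$.

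\begin{theorem}\label{thmunique}
For every prestack $\A$ on $\U$, there is a small linear category $\mathcal{C}$ such that, for every $\mathsf{Q}$-model $\mathbf{F}$, the $\mathsf{Q}$-algebras $\mathbf{F}(\U,\A)$ and $\mathbf{F}(\mathrm{pt},\mathcal{C})$ are linked by quasi-isomorphisms. Consequently, if two $\mathsf{Q}$-models take quasi-isomorphic values on every linear category, then they do so on every prestack.
\end{theorem}

For $\pi:\V\to\U$ and an arrow $t$ of $\U$, let $\Fact_\pi(t)$ be the category of objects $x\in\V$ equipped with a factorisation of $t$ through $\pi x$.

\begin{lemma}\label{lembase}
Let $\A$ be a prestack. If every $\Fact_\pi(t)$ is weakly contractible, then $\HH_\U(\G)\to\HH_\V(\pi^*\G)$ is an isomorphism.
\end{lemma}

\begin{proof}
The twists are invertible and coherent. So they identify the part of degree $t$ of the complex $H$ in Lemma \ref{lemH} with $\G_t(X,Y)\otimes C_*(\Fact_\pi(t))$, where $C_*$ denotes the chains on the nerve. Hence $R^\pi$ is a $k$-split relatively free resolution of $\G$, and the natural map $R^\pi\to R$ is a homotopy equivalence. Apply $\Hom(-,\G)$, and use the quasi-isomorphisms $\varphi$ for $\A$ and for $\pi^*\A$.
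\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunique}]
We first reduce to posets by a subdivision, in the spirit of \cite{GS}. Let $\V$ be the poset of functors $x:I\to\U$ defined on finite nonempty subsets $I\subset\N$, ordered by restriction. Let $\pi x=x(\max I)$.

For $t:V\to U$, the category $\Fact_\pi(t)$ is a nonempty poset. Given a finite subposet, choose $h\in\N$ larger than all indices occurring in it. Extend each of its elements $x$ to $x^+$ by $h\mapsto U$, using the given arrow $\pi x\to U$. Let $y$ be the functor $h\mapsto U$ on $\{h\}$, and equip $x^+$ and $y$ with the factorisation $t=1_U\circ t$. Then $x\mapsto x^+$ is monotone and $x\leq x^+\geq y$. So the inclusion of every finite subposet is null-homotopic, and Lemma \ref{lembase} applies. We may therefore assume that $\U$ is a poset. Over a poset, every Hochschild cochain is homogeneous.

Let $\mathcal{Z}$ be the union of $\U$, a second copy $\U_\infty$ of $\U$, and the poset of pairs $(U,U')$ with $U\leq U'$, ordered componentwise. The additional relations are
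$$V\leq(U,U')\iff V\leq U,\qquad V_\infty\leq(U,U')\iff V\leq U'.$$
Define $\pi:\mathcal{Z}\to\U$ by $\pi V=\pi V_\infty=V$ and $\pi(U,U')=U'$. The monotone map $z\mapsto(\pi z,\pi z)$ dominates the identity and commutes with $\pi$. It therefore deforms $\Fact_\pi(V\leq U)=\pi^{-1}[V,U]$ onto a copy of the interval $[V,U]$, which is contractible.

By Lemma \ref{lembase}, $\pi$ induces an isomorphism from the Hochschild cohomology of $\G$ to that of the linear category $\mathcal{H}=\pi^*\G$. The inclusions of $\U$ and $\U_\infty$ are sections of $\pi$. Hence restriction from $\mathcal{H}$ to its full subcategory over $\U$, or over $\U_\infty$, is an isomorphism on Hochschild cohomology.

Finally, let $\mathcal{W}$ be the union of $\U$, a copy $\overline\U$ of $\U$, and a point $\infty$. The additional relations are $V\leq\overline U$ for $V\leq U$, and $\infty\leq\overline U$ for all $U$. Consider the map $\mathcal{Z}\to\mathcal{W}$ given by
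$$V\longmapsto V,\qquad(U,U')\longmapsto\overline U,\qquad V_\infty\longmapsto\infty.$$
It is a Grothendieck fibration: the cartesian arrows into $(U,U')$ over $V$, $\overline V$ and $\infty$ start at $V$, $(V,U')$ and $U'_\infty$ respectively. Since $\A$ is a prestack, $\mathcal{H}$ is fibred over $\mathcal{Z}$, and hence over $\mathcal{W}$.

Choose cartesian morphisms, taking identities over identities and the $\kappa_{u,A}$ over $\U$. This exhibits $\mathcal{H}$ as the Grothendieck construction of a prestack $\A'$ on $\mathcal{W}$ (see \cite{Low}), with $\A'|_\U=\A$ and $\A'(\infty)=\G$. By the previous paragraph, both restrictions
$$\mathbf{F}(\U,\A)\longleftarrow\mathbf{F}(\mathcal{W},\A')\longrightarrow\mathbf{F}(\mathrm{pt},\G)$$
are quasi-isomorphisms. So we may take $\mathcal{C}=\G$.
\end{proof}

In particular, any $\E$-model which is quasi-isomorphic to the classical Hochschild complex on linear categories is quasi-isomorphic to $\CC_{GS}(\A)$ on every prestack. The same holds for $\Linf$-models.

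\appendix

\section{Comparing signs}\label{appsign}

We prove Proposition \ref{propPn}. All congruences are modulo $2$.

Let $S$ be a stacking with output colour $(p,q,r)$ and with numbered vertices of colours $(p_i,q_i,r_i)$, of degrees $d_i$ in $\B^s$. Let $(-1)^{N(S)}$ be the sign by which its actions on $\B^s$ and $\B$ differ. Let $(-1)^{\epsilon(S)}$ be its desuspended sign from \cite[\S A.1]{DVHL}. We claim that
\begin{equation}\label{eqsigns}
N(S)\equiv\epsilon(S)+\sum_{i<j}d_id_j+\sum_ip_iq_i+pq.
\end{equation}
Both sides are additive under substitution, and both change by the Koszul sign under renumbering. For the second term on the right, this follows from $\sum_{i<j}d_id_j=\binom{\sum_id_i}{2}-\sum_i\binom{d_i}{2}$. Both sides vanish on the unit. So it suffices to consider the composition \eqref{eqmu}, for which by definition
$$\epsilon=(p_0+p_n)r+\sum_{i=1}^n(q_i-1)(n-i)+\sum_{i=1}^n(q_i-1)(p-r+p_0-p_{i-1}).$$
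Let $d_0=p+n-r-1$ be the degree of the bottom box. By \eqref{eqN},
$$N+\sum_{0\leq i<j\leq n}d_id_j\equiv\sum_{i=1}^nd_i(n-i+r).$$
Substitute $d_i\equiv q_i-1+p_{i-1}+p_i$, and use $\sum_i(p_{i-1}+p_i)(n-i)\equiv np_0+\sum_ip_{i-1}$. This gives
$$\epsilon+\sum_{i=1}^nd_i(n-i+r)\equiv pn+\sum_{i=1}^np_{i-1}q_i+(p+p_0)\sum_{i=1}^nq_i,$$
which is \eqref{eqsigns}.

Now let $S$ be thin-quadratic with $n\geq2$ vertices in standard order. Put $t_i=|x_i|$, so that $t_i=d_i$ for thin boxes and $t_i=d_i+1$ otherwise. Let $t$ be the corresponding degree of the output. By \cite[\S3.2 and \S A.2]{DVHL}, the coefficient of $S(x_1,\dots,x_n)$ in $P_n(x_1,\dots,x_n)$ has exponent $\epsilon(S)+t_1t_2$ in types I and II, and
$$\epsilon(S)+n+\sum_i(n-i)t_i+\binom{n-2}{2}+nt+\sum_{i<j}t_it_j$$
in type III. In the latter case we have $t=1+\sum_id_i$ and
$$\sum_{i<j}t_it_j=\sum_{i<j}d_id_j+(n-1)d_1+(n-2)\sum_{i\geq2}d_i+\binom{n-1}{2}.$$
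Since $\binom{n-2}{2}+\binom{n-1}{2}\equiv n$, the exponent is congruent to $\epsilon(S)+\sum_{i<j}d_id_j+e$, where
$$e=0,\qquad e=t_2,\qquad e=t_1+n+\sum_i(n-i)t_i$$
in types I, II and III respectively.

By \eqref{eqsigns}, the factors $(-1)^{pq}$ in $\varsigma$ turn $\epsilon(S)+\sum_{i<j}d_id_j$ into $N(S)$. The factors $(-1)^{q-1}$ on thin boxes have no net effect in type I. They remove $t_2$ from $e$ in type II, and $t_1$ in type III. Finally, \eqref{eqbS} contributes $-(-1)^{t_1-1}=(-1)^{t_1}$ in types I and II, and no sign in type III. In all three cases we are left with $(-1)^{n+\sum_i(n-i)t_i}$, as claimed. \qed

\end{document}
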